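\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmZ}{\mathrm{Z}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\CQ}{\mathrm{CQ}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\HQ}{\mathrm{HQ}}
\newcommand{\bfT}{\mathbf{T}}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Htp}{Htp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem_without_number}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

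\title{Quandle cohomology and Quillen cohomology:\\ a short comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{}
\vspace{-2\baselineskip}

\begin{abstract}
\noindent Abstract:
Szymik has identified the cohomology of racks and quandles with their Quillen cohomology. His proof rests on earlier computations of the homology of free racks and free quandles. We give a short proof that treats both theories at once and does not assume these computations. It is based on the observation that chain homotopies form a rack under conjugation. This turns a cocycle of any degree at least two into an extension, and a splitting of the extension exhibits the cocycle as a coboundary.

\vspace{\baselineskip}
\noindent MSC: 18G50 (18C10, 20N02, 57M27)

\vspace{\baselineskip}
\noindent Keywords: Racks, quandles, Quillen cohomology, extensions, chain homotopies
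\end{abstract}


\section*{Introduction}

Racks and quandles axiomatize conjugation, and they provide strong invariants of knots and links~\cite{Joyce, Fenn+Rourke}. There are two ways to define their cohomology. One can write down an explicit complex, as Fenn, Rourke, and Sanderson~\cite{FRS:trunks, FRS:space} did for racks, and as Carter, Jelsovsky, Kamada, Langford, and Saito~\cite{CJKLS} did for quandles. Or one can follow Quillen~\cite{Quillen} and use free simplicial resolutions. Szymik~\cite{Szymik} proved that the outcome is the same, and this has since been put to use in~\cite{Lebed+Szymik, Lawson+Szymik}. The aim of this note is a simpler proof of his result, which appears below as Theorem~\ref{thm:main}.

\begin{theorem_without_number}[Szymik]
For every rack, and with coefficients in any abelian group, Quillen cohomology in degree~$n\geqslant0$ is naturally isomorphic to rack cohomology in degree~$n+1$. The same holds for quandles and quandle cohomology.
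\end{theorem_without_number}

Quillen cohomology vanishes on free objects in positive degrees. Any proof must therefore account for the vanishing of the rack cohomology of free racks, and of the quandle cohomology of free quandles, in degrees at least two. This is the substantial part of the theorem, and in~\cite{Szymik} it is imported. For racks, it comes from the determination of the homotopy type of the rack space of a free rack~\cite[Thm.~5.13]{FRS:space}, or alternatively from the work of Farinati, Guccione, and Guccione~\cite[Thm.~3.1]{FGG}. For quandles, it comes from a separate result~\cite[Thm.~4.1]{FGG}. (We quote these three results as they are reported in~\cite{Szymik}.) The comparison is then carried out with two spectral sequences and, for quandles, a theorem of Dold and Puppe~\cite{Dold+Puppe}.

In degree two, there is a familiar and much easier reason for the vanishing: a~$2$-cocycle defines an extension~\cite{CENS, AG}, and extensions of free objects split. We show that this reason is valid in all higher degrees as well. The extension that belongs to an~$n$-cocycle is a set of triangular~$2\times2$ matrices, the rack axioms hold because its operation is a conjugation, and one matrix entry of the equation for a splitting says that the cocycle is a coboundary. We need no description of the elements of a free rack or quandle, and no topology. The theorem then follows from a long exact sequence.

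Several ingredients are known. The operators~$e_x$ and~$g_x$ below, and the relations between them, are standard. They underlie the differential graded bialgebra of Farinati and Garc\'ia Galofre~\cite{FG}, studied further by Covez, Farinati, Lebed, and Manchon~\cite{CFLM}, and they have a topological counterpart in Clauwens' monoid~\cite{Clauwens}. The rack in Lemma~\ref{lem:homotopies} is an instance of an augmented rack~\cite{Joyce, Fenn+Rourke}. The passage from free objects to all objects is a form of the method of acyclic models of Barr and Beck~\cite{Barr+Beck}, and it follows the same strategy as~\cite{Szymik}. Our contribution is the proof of Proposition~\ref{prop:free}, which we have not seen elsewhere.

Section~\ref{sec:Quillen} fixes the complex that computes Quillen cohomology. Section~\ref{sec:r+q} introduces the explicit complexes and proves the vanishing for free objects. Section~\ref{sec:comparison} deduces the theorem.


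\section{Quillen cohomology}\label{sec:Quillen}

A {\em rack} is a set~$X$ with an operation~$\rhd$ for which all maps~$y\mapsto x\rhd y$ are automorphisms of~$(X,\rhd)$. It is a {\em quandle} if also~$x\rhd x=x$ for all~$x$. Throughout,~$\bfT$ is either the category of racks or the category of quandles, and~$A$ is an abelian group. We view~$A$ as an object of~$\bfT$ with the trivial operation~$a\rhd b=b$.

\subsection{The canonical resolution}

For~$X$ in~$\bfT$, let~$FX$ be the free object of~$\bfT$ on the underlying set of~$X$. The inclusion~$s\colon X\to FX$ of the generators is a natural map of sets, and there is a natural morphism~$\epsilon\colon FX\to X$ with~$\epsilon s=\id$. The {\em canonical resolution}~$F_\bullet\to X$ is the augmented simplicial object with~$F_q=F^{q+1}X$ for~$q\geqslant-1$ and with the faces
\[
\partial_i=F^i\epsilon F^{q-i}\colon F_q\longrightarrow F_{q-1},\qquad 0\leqslant i\leqslant q.
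\]
The objects~$F_q$ are free for~$q\geqslant0$, and~$F_{-1}=X$. The equation~$\epsilon s=\id$ and the naturality of~$s$ show that the maps~$s\colon F_q\to F_{q+1}$ satisfy
\begin{equation}\label{eq:extra}
\partial_0s=\id\qquad\text{and}\qquad\partial_{i+1}s=s\partial_i\quad(0\leqslant i\leqslant q).
\end{equation}
If~$P$ is a contravariant functor from~$\bfT$ to abelian groups, we write~$P(F_\bullet)$ for the cochain complex~$P(F_0)\to P(F_1)\to\cdots$ with differential~$\partial=\sum_i(-1)^i\partial_i^*$.

\subsection{Cohomology}

The Quillen cohomology of~$X$ is obtained by applying the functor of derivations to a cofibrant simplicial resolution of~$X$. For every algebraic theory, the result is independent of the resolution, and the canonical one may be used~\cite[II.4, II.5]{Quillen}. The coefficients given by~$A$ are the Beck module~$A\times X\to X$. A derivation on an object~$Y$ over~$X$ is a morphism~$Y\to A\times X$ over~$X$, and that is just an element of the group~$\bfT(Y,A)$ of morphisms~$Y\to A$. The definition therefore takes the following form.

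\begin{definition}\label{def:Quillen}
The {\em Quillen cohomology} of~$X$ with coefficients in~$A$ is
\[
\rmD^n(X;A)=\rmH^n\big(\bfT(F_\bullet,A)\big),\qquad n\geqslant0.
\]
\end{definition}

This is the group denoted by~$\rmD^n_X(X;A)$ in~\cite{Szymik}. No other input from homotopical algebra will be used.


\section{Rack and quandle cohomology}\label{sec:r+q}

We first recall the two complexes. We then construct racks out of chain homotopies and apply them to free objects.

\subsection{The complexes}

For a rack~$X$, the group~$\CR_n(X)$ is free abelian on~$X^n$, where~$n\geqslant0$. The differential~$\delta$ sends~$(x_1,\dots,x_n)$ to
\[
\sum_{j=1}^n(-1)^j\big[(x_1,\dots,\widehat{x_j},\dots,x_n)-(x_1,\dots,x_{j-1},x_j\rhd x_{j+1},\dots,x_j\rhd x_n)\big].
\]
A tuple is {\em degenerate} if two adjacent entries are equal. For a quandle, the degenerate tuples span a subcomplex, and the quotient by it is~$\CQ_\bullet(X)$, see~\cite{CJKLS}. The cohomology groups of these complexes with coefficients in~$A$ are the {\em rack cohomology}~$\HR^*(X;A)$ and the {\em quandle cohomology}~$\HQ^*(X;A)$.

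We write~$\rmC_\bullet(X)$ for~$\CR_\bullet(X)$ if~$\bfT$ is the category of racks, and for~$\CQ_\bullet(X)$ if it is the category of quandles. We let~$\rmC^n(X)=\Hom(\rmC_n(X),A)$, with cocycles~$\rmZ^n(X)$ and cohomology~$\rmH^n(X;A)$. Since~$\delta(x)=0$ and~$\delta(x,y)=(x\rhd y)-(y)$, we have
\begin{equation}\label{eq:one}
\rmH^1(X;A)=\rmZ^1(X)=\bfT(X,A).
\end{equation}

Each element~$x$ of~$X$ gives two operators on~$\rmC_\bullet(X)$:
\begin{align*}
e_x(x_1,\dots,x_n)&=(x,x_1,\dots,x_n),\\
g_x(x_1,\dots,x_n)&=(x\rhd x_1,\dots,x\rhd x_n).
\end{align*}
Both preserve degenerate tuples, and~$g_x$ is invertible. The operator~$e_x$ determines~$x$, by evaluation on the empty tuple. We have
\begin{equation}\label{eq:relations}
g_x=1+\delta e_x+e_x\delta\qquad\text{and}\qquad g_xe_y=e_{x\rhd y}g_x.
\end{equation}
Indeed, in the sum for~$\delta e_x$, the term with~$j=1$ is~$g_x-1$ and the other terms add up to~$-e_x\delta$. The second relation is immediate from the definitions. In the quandle case, we also have~$e_x^2=0$.

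\subsection{Racks of chain homotopies}

Let~$(K,d)$ be a chain complex. Any additive map~$u\colon K\to K$ of degree~$1$ is a homotopy between the identity and the chain map
\[
g(u)=1+du+ud.
\]
Let~$\Htp(K)$ be the set of those~$u$ for which~$g(u)$ is invertible.

\begin{lemma}\label{lem:homotopies}
The operation~$u\rhd v=g(u)\,v\,g(u)^{-1}$ makes~$\Htp(K)$ a rack. The elements with~$u^2=0$ form a subrack, and this subrack is a quandle.
\end{lemma}

\begin{proof}
If~$\gamma$ is an automorphism of the complex~$K$, then~$g(\gamma v\gamma^{-1})=\gamma g(v)\gamma^{-1}$. Hence conjugation by~$\gamma$ permutes~$\Htp(K)$ and preserves~$\rhd$. The left multiplications are conjugations of this kind, so we have a rack. Conjugations also preserve the condition~$u^2=0$. Under that condition,~$g(u)u=u+udu=ug(u)$, which says~$u\rhd u=u$.
\end{proof}

\subsection{Free racks and quandles}

In these terms, the relations~\eqref{eq:relations} say that~$x\mapsto e_x$ is a morphism from~$X$ to the rack~$\Htp(\rmC_\bullet(X))$. We will lift this morphism to the extension of~$\rmC_\bullet(X)$ that is defined by a cocycle.

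\begin{proposition}\label{prop:free}
If~$X$ is free in~$\bfT$, then~$\rmH^n(X;A)=0$ for all~$n\geqslant2$.
\end{proposition}

\begin{proof}
Let~$\phi\colon\rmC_n(X)\to A$ satisfy~$\phi\delta=0$. Place~$A$ in degree~$n-1$, and extend all homomorphisms~$\rmC_k(X)\to A$ by zero to the other degrees. Then
\[
K=\rmC_\bullet(X)\oplus A,\qquad d=\begin{pmatrix}\delta&0\\ \phi&0\end{pmatrix}
\]
is a chain complex. Let~$Y$ be the set of all operators
\[
u=\begin{pmatrix}e_x&0\\ a&0\end{pmatrix},\qquad x\in X,\quad a\colon\rmC_{n-2}(X)\to A,
\]
on~$K$. In the quandle case, we require in addition that~$u^2=0$, or equivalently that~$ae_x=0$. By~\eqref{eq:relations}, the matrix
\[
g(u)=\begin{pmatrix}g_x&0\\ \phi e_x+a\delta&1\end{pmatrix}
\]
is triangular with invertible diagonal, so~$Y\subseteq\Htp(K)$. Conjugation by~$g(u)$ takes a lower triangular matrix with diagonal~$(e_y,0)$ to one with diagonal~$(e_{x\rhd y},0)$, and its inverse does the reverse. By Lemma~\ref{lem:homotopies}, the set~$Y$ is thus an object of~$\bfT$, and~$u\mapsto x$ is a morphism~$Y\to X$. This morphism is surjective, because we can take~$a=0$.

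Since~$X$ is free, we can lift its generators and obtain a section in~$\bfT$, say
\[
x\longmapsto u_x=\begin{pmatrix}e_x&0\\ a_x&0\end{pmatrix}.
\]
Define~$\psi\colon\rmC_{n-1}(X)\to A$ by~$\psi(x,x_2,\dots,x_{n-1})=a_x(x_2,\dots,x_{n-1})$, so that~$\psi e_x=a_x$. This is well defined in the quandle case, too: if the tuple is degenerate, then either~$(x_2,\dots,x_{n-1})$ is degenerate, or~$x_2=x$ and we use~$a_xe_x=0$.

As the section is a morphism, we have~$g(u_x)u_y=u_{x\rhd y}\,g(u_x)$. The lower left entry of this equation is
\[
(\phi e_x+a_x\delta)e_y+a_y=a_{x\rhd y}\,g_x.
\]
Substituting~$a_z=\psi e_z$ and using~\eqref{eq:relations}, we get
\[
\phi e_xe_y
=\psi(e_{x\rhd y}g_x-e_y-e_x\delta e_y)
=\psi(g_x-1-e_x\delta)e_y
=\psi\delta e_xe_y.
\]
Every~$n$-tuple is in the image of some~$e_xe_y$. Therefore~$\phi=\psi\delta$.
\end{proof}

\begin{example}
For~$n=2$, we have~$\rmC_0(X)=\bbZ$, and the rack~$Y$ is the set~$X\times A$ with the operation~$(x,a)\rhd(y,b)=(x\rhd y,b+\phi(x,y))$. This is the usual abelian extension~\cite{CENS}.
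\end{example}

\begin{remark}
The integral homology of free objects, which is an input in~\cite{Szymik}, is a consequence here. For~$n\geqslant2$, take~$\phi$ to be the projection onto the group~$A=\rmC_n(X)/\delta\rmC_{n+1}(X)$. Then~$\phi=\psi\delta$ shows that every~$n$-cycle is a boundary.
\end{remark}


\section{The comparison}\label{sec:comparison}

The rest is formal. We use that the group~$\rmC^p(X)$, unlike the differential, is functorial for arbitrary maps of sets. This also holds in the quandle case, because every map takes degenerate tuples to degenerate tuples.

\begin{lemma}\label{lem:resolution}
For every~$X$ in~$\bfT$ and every~$p\geqslant0$, the augmentation~$\epsilon\colon F_0\to X$ induces isomorphisms
\[
\rmC^p(X)\cong\rmH^0\big(\rmC^p(F_\bullet)\big)
\qquad\text{and}\qquad
\rmZ^p(X)\cong\rmH^0\big(\rmZ^p(F_\bullet)\big),
\]
and we have~$\rmH^q(\rmC^p(F_\bullet))=0$ for all~$q\geqslant1$.
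\end{lemma}

\begin{proof}
The maps~$s$ of sets induce homomorphisms~$s^*\colon\rmC^p(F_{q+1})\to\rmC^p(F_q)$, and~\eqref{eq:extra} gives~$s^*\partial+\partial s^*=\id$ on the augmented complex
\[
0\longrightarrow\rmC^p(X)\overset{\epsilon^*}{\longrightarrow}\rmC^p(F_0)\longrightarrow\rmC^p(F_1)\longrightarrow\cdots.
\]
This complex is therefore exact, which proves the claims about~$\rmC^p$. Since~$\epsilon^*$ is injective in all degrees and commutes with the coboundary, a cochain~$f$ on~$X$ is a cocycle if and only if~$\epsilon^*f$ is. This proves the claim about~$\rmZ^p$.
\end{proof}

\begin{theorem}\label{thm:main}
For all~$n\geqslant0$ and all abelian groups~$A$, there are isomorphisms
\begin{align*}
\HR^{n+1}(X;A)&\cong\rmD^n(X;A)&&\text{for racks~$X$,}\\
\HQ^{n+1}(X;A)&\cong\rmD^n(X;A)&&\text{for quandles~$X$,}
\end{align*}
where the Quillen cohomology is taken in the theory of racks and in the theory of quandles, respectively. They are natural in~$X$ and in~$A$.
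\end{theorem}

\begin{proof}
By Definition~\ref{def:Quillen} and~\eqref{eq:one}, we have~$\rmD^n(X;A)=\rmH^n(\rmZ^1(F_\bullet))$. For~$n=0$, this is~$\rmZ^1(X)=\rmH^1(X;A)$ by Lemma~\ref{lem:resolution}.

For~$p\geqslant1$, Proposition~\ref{prop:free} shows that the sequence
\[
0\longrightarrow\rmZ^p(F_\bullet)\longrightarrow\rmC^p(F_\bullet)\overset{\delta^*}{\longrightarrow}\rmZ^{p+1}(F_\bullet)\longrightarrow0
\]
of cochain complexes is exact. By Lemma~\ref{lem:resolution}, its long exact cohomology sequence breaks up into an exact sequence
\[
\rmC^p(X)\overset{\delta^*}{\longrightarrow}\rmZ^{p+1}(X)\longrightarrow\rmH^1\big(\rmZ^p(F_\bullet)\big)\longrightarrow0
\]
and isomorphisms~$\rmH^q(\rmZ^{p+1}(F_\bullet))\cong\rmH^{q+1}(\rmZ^p(F_\bullet))$ for~$q\geqslant1$. For~$n\geqslant1$, these combine to give
\[
\rmH^{n+1}(X;A)\cong\rmH^1\big(\rmZ^n(F_\bullet)\big)\cong\cdots\cong\rmH^n\big(\rmZ^1(F_\bullet)\big)=\rmD^n(X;A).
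\]
All maps used here are induced by the augmentation or are connecting homomorphisms of short exact sequences that are functorial in~$X$ and~$A$. Hence they are natural.
\end{proof}


\end{document}
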